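# HEAVY TRAFFIC PROBLEMS FOR STAR NETWORKS: THE MAX–MIN POLICY

Claude

*Autonomous unpublished manuscript*

We determine the mean transfer time of a document in a large, heavily loaded star network under max–min fair bandwidth sharing. When the number of links tends to infinity and then the load $\rho$ tends to 1, this time is equivalent to $\frac{1}{2(1-\rho)}\log\frac1{1-\rho}$. Max–min fairness is therefore slower than balanced fairness by an unbounded factor. No mean field hypothesis is used. The main step is a quantitative state space collapse, uniform in the number of links, obtained from a deterministic induction on the bottleneck levels and from large deviations bounds for the noise. Two Lyapunov functions of the empirical distribution of the link occupancies then give matching bounds.

*Key words and phrases.* Bandwidth sharing, max–min fairness, star network, heavy traffic, state space collapse, Lyapunov function.

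## 1. Introduction.

*The model.* A hub joins $N\ge3$ links of unit capacity, and every unordered pair $kj$ of distinct links is a route. Documents arrive on the routes according to independent Poisson processes of rate $\lambda=\rho/(N-1)$. Their sizes are independent and exponential with mean 1, so each link has load $\rho<1$. Let $n_{kj}$ be the number of documents on route $kj$, with $n_{kk}=0$. We call $d_k=\sum_jn_{kj}$ the *degree* of link $k$.

Bandwidth is shared according to max–min fairness. Equivalently, every document uses a saturated link on which no other document is faster [Bertsekas and Gallager (1992), Section 6.5]. Define the *price* $p_k$ of a saturated link as the inverse of the largest rate on it, and set $p_k=0$ for an unsaturated link. The rate $r_{kj}$ of a document on route $kj$ and the unused capacity $u_k$ then satisfy

$$r_{kj}=\frac1{p_k\vee p_j},\qquad u_k=1-\sum_jn_{kj}r_{kj}\ge0,\qquad p_ku_k=0,\qquad p_k\le d_k.\tag{1.1}$$

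Here $n_{kj}r_{kj}=0$ on empty routes. The Markov process $(n_{kj})$ is ergodic, and $\mathbb P$ denotes its stationary law. By Little's formula, the mean transfer time is $T_N(\rho)=\mathbb E d_1/\rho$.

*Previous work.* Models of this kind go back to Massoulié and Roberts (2000). Fayolle, de La Fortelle, Lasgouttes, Massoulié and Roberts (2001) studied transfer times in large star networks. They replaced max–min fairness by the more tractable *min policy* $r_{kj}=1/(d_k\vee d_j)$, which gives a conservative bound. Under a propagation of chaos hypothesis, their analysis and that of Fayolle and Lasgouttes (2000) predict a transfer time of order $(1-\rho)^{-2}$ for that policy. Delcoigne and de La Fortelle (2004) proved a sample path large deviation principle for the min policy. They turned to large deviations because the mean transfer time seemed out of reach, and they named max–min fairness as the next goal.

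For max–min fairness itself, stability is known even with general document sizes [Bramson (2010)]. Bonald, Massoulié, Proutière and Virtamo (2006) compare it with proportional and balanced fairness on small networks. Heavy traffic theory for a fixed network and $\alpha$-fair policies with finite $\alpha$ was developed by Kelly and Williams (2004), Kang, Kelly, Lee and Williams (2009) and Shah, Tsitsiklis and Zhong (2014). We know of no earlier proof of the order of growth of $T_N(\rho)$ for large $N$.

We borrow from these works the idea of collapse onto the invariant states of a fluid model. Combining collapse with a stationary drift identity is the drift method of Eryilmaz and Srikant (2012).

*Structure of the paper.* Section 2 explains the result by a formal computation. Section 3 proves a deterministic form of state space collapse, and Section 4 checks its hypotheses. Section 5 studies the main Lyapunov function. Section 6 bounds the tail of the degrees, and Section 7 proves the theorem.

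*Notation.* Put $\epsilon=1-\rho$, $L=\log(1/\epsilon)$ and $q_0=\sqrt\epsilon\,L^{-1/5}$. Throughout, $\epsilon$ is small enough, and $N$ is large enough given $\epsilon$.

- $\langle z\rangle=N^{-1}\sum_jz_j$, and $\langle z;A\rangle$ is the same sum restricted to the links satisfying $A$. When two indices $k,j$ appear, the average is over $j$.
- $C$ and $c$ are positive constants, absolute unless stated otherwise.
- $o_N(1)$ tends to 0 as $N\to\infty$ with everything else fixed. "With high probability" (w.h.p.) means outside an event of probability $o_N(1)$.
- $o(1)$ tends to 0 when $N\to\infty$ and then $\epsilon\to0$.

*Results.*

**THEOREM 1.1.** *Under max–min fairness,*

$$\lim_{\rho\to1}\limsup_{N\to\infty}\ \mathbb E\left|\frac{(1-\rho)\,d_1}{\log\frac1{1-\rho}}-\frac12\right|=0 .$$

*In particular, as $\rho\to1$, both $\liminf_NT_N(\rho)$ and $\limsup_NT_N(\rho)$ are equivalent to*

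$$\frac1{2(1-\rho)}\log\frac1{1-\rho}.$$

Bonald and Proutière (2004) proved that balanced fairness performs at least as well as store-and-forward transmission, whose mean transfer time here is $2/(1-\rho)$. This gives the following comparison.

**COROLLARY 1.2.** *The ratio of the mean transfer times under max–min fairness and under balanced fairness is at least $(\frac14-o(1))\log\frac1{1-\rho}$.*

The true transfer time is also smaller, by almost a factor $(1-\rho)^{-1}$, than the one predicted for the min policy. The order of the limits is part of the statement: we make no claim about $\rho\to1$ with $N$ fixed.

## 2. A formal computation.

This section is not used in the proofs. Let $q$ be the empirical distribution function of the prices and $\Gamma(p)=\langle p\vee p_j\rangle$, so that $\Gamma'=q$. Little's formula on each route suggests that $n_{kj}$ is about $(p_k\vee p_j)/N$ on average. Hence

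$$d_k\approx\Gamma(p_k).\tag{2.1}$$

The degree of a saturated link is a random walk with drift $-\epsilon$. By (2.1), only links with degree close to $m=\Gamma(0)$ are unsaturated. So $d_k-m$ should be exponential with parameter $\epsilon$, that is, $q=1-e^{-\epsilon(\Gamma-m)}$. Differentiating gives $q'=\epsilon q(1-q)$. The prices thus follow a logistic law of width $1/\epsilon$ centered at $m$.

Prices are nonnegative, so this law must be cut off at $0$, where $q\approx e^{-\epsilon m}$. Up to logarithms, the error in (2.1) is $\epsilon^{-1/2}$, which blurs a fraction $\sqrt\epsilon$ of the links. Equating the two fractions gives $m\approx L/(2\epsilon)$.

Two difficulties stand in the way of a proof. First, prices are nonlocal, nonmonotone functions of the state, and could a priori oscillate wildly. Second, an error $\Delta$ in (2.1) leaves an unused capacity of order $(\Delta/m)^2$ unaccounted for. This must be $o(\epsilon)$, so we need $\Delta=o(\sqrt{mL})$, very close to the natural fluctuation $\sqrt m$.

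## 3. Deterministic state space collapse.

### 3.1. Statement.

Fix an integer $D$ and $0<\delta\le1/10$. In *rescaled units*, time, $n_{kj}$, $d_k$ and $p_k$ are divided by $D$, and rates are multiplied by $D$. This preserves (1.1).

Consider a rescaled trajectory on $[0,w]$. Let $\mathcal T$ be a set containing every link which, at some time, has degree above 1 or shares a document with a link of degree above 1. In rescaled units we always replace $p_j$ by $p_j\wedge1$. Then (1.1) still holds for $k\notin\mathcal T$. Put

$$q_t(p)=\langle1;\,p_j(t)\le p\rangle,\qquad\Gamma_t(p)=\langle p\vee p_j(t)\rangle,\qquad P^a_k=p_k\vee a .$$

The function $\Gamma_t$ is convex, with right derivative $q_t$.

Given weights $m_k\ge1$, define the *size* of a vector $z$ by

$$\|z\|=\min\{\eta\ge0:\ \langle(|z_k|-\eta m_k)^+;\,k\notin\mathcal T\rangle\le\eta^2\}.$$

The weights equal 1 until Section 4.4. The size is monotone and subadditive, and a constant vector $x\ge0$ has size at most $x$. For $x\ge0$ and any probability measure $\nu$,

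$$\|xz\|\le(x\vee\sqrt x)\|z\|,\qquad\Big\|\int z(s)\,\nu(ds)\Big\|^2\le\int\|z(s)\|^2\nu(ds),\qquad\|z\|^2\le\langle|z|\rangle.\tag{3.1}$$

If $\|z\|\le\eta$ and $\eta>0$, at most $\eta N$ links outside $\mathcal T$ have $|z_k|\ge2\eta m_k$. We write $\mathcal O(\alpha)$ for the $k$th coordinate of a vector of size at most $C\alpha$.

For a level $a\in[\delta,1]$, the error in (2.1) is measured by

$$z_k^a=\begin{cases}|d_k-\Gamma(p_k)|,&p_k\ge a,\\(d_k+au_k-\Gamma(a))^+,&p_k<a,\end{cases}\qquad Z_k=z_k^\delta+\big(\langle p_j;\,p_j>2\delta\rangle-d_k\big)^+ .$$

To define the noise, let $r^a_{kj}=1/(a\vee p_k\vee p_j)\in[1,1/a]$. Let $\tau^a,g^a$ start from 0 and solve

$$\dot\tau^a_{kj}=1-r^a_{kj}\tau^a_{kj},\qquad\dot g^a_{kj}=n_{kj}(r_{kj}-r^a_{kj})^+-r^a_{kj}g^a_{kj}.$$

Thus $g^a\ge0$ records the documents that would still be present if rates were capped at $1/a$. For every link, $\sum_jg^a_{kj}\le1$. Set

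$$\xi^a_{kj}=n_{kj}+g^a_{kj}-\frac{\tau^a_{kj}}N,\qquad e_k=\sup_{a\in[\delta,1]}\Big\{\Big|\sum_j\xi^a_{kj}\Big|+\int_\delta^1\Big|\sum_{j:p_j>b}\xi^a_{kj}\Big|\,db\Big\}.$$

**PROPOSITION 3.1.** *Let $0<\eta\le1$ and $\omega(t)=\eta+2e^{-t/8}$. Assume that $|\mathcal T|\le\eta^2N$ and that, for $0\le s\le t\le w$:*

(H1) $\|d(t)-d(s)-\int_s^tu\|\le\eta(1+t-s)$;

(H2) $\|e(t)\|\le\omega(t)$;

(H3) $\langle m_j|P_j^\delta(t)-P_j^\delta(s)|;\,m_j>1\rangle\le\eta$.

*Then, with $\Xi=\exp(C\log^2(1/\delta))$, we have $\|Z(t)\|\le\Xi\,\omega(t)$ and*

$$\sup_{p\ge\delta}|\Gamma_t(p)-\Gamma_s(p)|+\|\Gamma_t(P^\delta(t))-\Gamma_s(P^\delta(s))\|\le\Xi\,(1+t-s)\,\omega(s).\tag{3.2}$$

Let $\mathcal E(a)$ be the least number $\ge1$ such that $\|z^a(t)\|\le\mathcal E(a)\omega(t)$ on $[0,w]$. It is finite, and $\mathcal E(1)=1$ by (1.1). We bound $\mathcal E(\delta)$ by lowering the level in small steps. Write

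$$\alpha^a_{s,t}=\mathcal E(a)\,\big(1+(t-s)/a\big)\,\omega(s).$$

### 3.2. Slow variation of the prices.

In this subsection $a$ is fixed, $P=P^a$ and $z=z^a$. For $k\notin\mathcal T$ and $p\ge a$, the definition of $z$ gives

$$\begin{gathered}p_k\le p\Rightarrow d_k\le\Gamma(p)+z_k,\qquad p_k\ge p\Rightarrow d_k\ge\Gamma(p)-z_k,\\ au_k\le(\Gamma(a)+z_k-d_k)^+,\qquad|d_k\vee\Gamma(a)-\Gamma(P_k)|\le z_k.\end{gathered}\tag{3.3}$$

**LEMMA 3.2.** *For $s\le t$,*

$$\sup_{p\ge a}|\Gamma_t(p)-\Gamma_s(p)|+\|\Gamma_t(P(t))-\Gamma_s(P(s))\|\le C\alpha^a_{s,t}.$$

PROOF. By subadditivity we may assume $t\le s+a/2$. Put $\alpha=\alpha^a_{s,s}$ and

$$\Lambda=\sup_{v\in[s,t]}\sup_{p\ge a}|\Gamma_v(p)-\Gamma_s(p)|.$$

Let $X_k(v)=d_k(s)+\int_s^vu_k$. By (3.3), $a\dot X_k\le\Lambda+z_k+|d_k-X_k|$ whenever $X_k\ge\Gamma_s(a)$. Fix $v\in[s,t]$. By (H1) and (3.1), there is a vector $y\ge z(s)+z(v)$ of size at most $C\alpha$ such that

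$$d_k(s)-y_k\le d_k(v)\le d_k(s)\vee\Gamma_s(a)+\Lambda/2+y_k.\tag{3.4}$$

Call $k$ good if $k\notin\mathcal T$, $m_k=1$ and $y_k\le2C\alpha$. Let $\Delta(p)$ be the contribution of the good links to $\Gamma_v(p)-\Gamma_s(p)$. The other links contribute $O(\alpha)$, by (H3). The function $\Delta$ is piecewise linear and vanishes at 1.

If $\Delta'(p)>0$, some good link has $p_k(v)\le p<p_k(s)$. Then (3.3) and (3.4) give $\Delta(p)\ge-C\alpha$. If $\Delta'(p)<0$, some good link has $p_k(s)\le p<p_k(v)$, and they give $\Delta(p)\le\Lambda/2+C\alpha$. Hence, as $p$ decreases from 1 to $a$, $\Delta(p)$ cannot leave $[-C\alpha,\Lambda/2+C\alpha]$.

So $\Lambda\le\Lambda/2+C\alpha$, which bounds the first term. The bound on the second follows from (3.4) and the last inequality in (3.3). □

Say that $j$ *crosses* $x\ge a$ if exactly one of $P_j(s)$, $P_j(t)$ exceeds $x$.

**LEMMA 3.3.** *For every $x\ge a$, $\ \langle|P_j(t)-P_j(s)|;\ j\text{ crosses }x\rangle\le C\alpha^a_{s,t}$.*

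PROOF. Write $\alpha=\alpha^a_{s,t}$. By Lemma 3.2 and (H3), at a cost $C\alpha$ we may keep only links with $|\Gamma_s(P_j(t))-\Gamma_s(P_j(s))|\le C\alpha$. Among those crossing upward, let $x_-$ be the least $P_j(s)$ and $x_+$ the largest $P_j(t)$. Their contribution is at most

$$\langle(x_+-p_j(s)\vee x_-)^+\rangle=[\Gamma_s(x_+)-\Gamma_s(x)]+[\Gamma_s(x)-\Gamma_s(x_-)]\le C\alpha .$$

For downward crossings, exchange the roles of $s$ and $t$. □

Let $|\psi|_{BV}$ be the supremum norm of $\psi:[0,1]\to\mathbb R$ plus its total variation. All test functions below may depend on $k$ and $t$.

**LEMMA 3.4.** *Let $a\le A\le1$ and $Q_{kj}=(P_k\vee p_j)\wedge A$. Let $\tau^{a,A}_{kj}$ solve $\dot\tau=1-\tau/Q_{kj}$, $\tau(0)=0$. If $|\psi|_{BV}\le1$, then at time $t$*

$$\langle\psi(p_j)(\tau^{a,A}_{kj}-Q_{kj})\rangle=\mathcal O\big((A/a)^C\mathcal E(a)\omega(t)\big).$$

PROOF. Expand $\tau(t)=\int_0^t\exp(-\int_v^tds/Q(s))\,dv$ to second order around the constant function $Q(t)$. Using $a\le Q\le A$ and the Cauchy–Schwarz inequality, we get

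$$\tau(t)-Q(t)=\int_0^t\frac{e^{-(t-s)/Q(t)}}{Q(t)}\,(Q(s)-Q(t))\,ds+R,\tag{3.5}$$

$$|R|\le C(A/a)^C\Big[A^{-2}\int_0^te^{-(t-s)/(2A)}(Q(s)-Q(t))^2ds+Ae^{-t/(2A)}\Big].$$

Put $h=P_k(t)\wedge A$ and $\tilde P_j=(p_j\vee h)\wedge A$. Then $Q_{kj}(t)=\tilde P_j(t)$, and Lemma 3.2 gives

$$\langle|Q_{kj}(s)-\tilde P_j(s)|\rangle\le|\Gamma_s(P_k(s))-\Gamma_s(P_k(t))|=\mathcal O(\alpha^a_{s,t}).$$

So we may replace $Q(s)$ by $\tilde P(s)$ in (3.5). Integrating Lemma 3.3 over $x\in[a,A]$ gives $\langle(\tilde P_j(s)-\tilde P_j(t))^2\rangle\le CA\alpha^a_{s,t}$.

For the linear term, take any real $x$ and put $x'=(x\vee h)\wedge A$. Unless $j$ crosses $x'$,

$$(\tilde P_j(s)-\tilde P_j(t))\,1_{\{p_j(t)>x\}}=\tilde P_j(s)\vee x'-\tilde P_j(t)\vee x'.$$

Moreover $\langle\tilde P_j\vee x'\rangle=\Gamma(x')-\Gamma(A)+A$. Lemmas 3.2 and 3.3 therefore give

$$|\langle\varphi(p_j(t))(\tilde P_j(s)-\tilde P_j(t))\rangle|\le C|\varphi|_{BV}\,\alpha^a_{s,t},$$

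first for indicators of half-lines and then for every $\varphi$. Take for $\varphi$ the product of $\psi$ and the kernel in (3.5), so that $|\varphi|_{BV}\le Ca^{-1}e^{-(t-s)/A}$. Finally integrate over $s$, using (3.1) and $\omega(s)\le e^{(t-s)/8}\omega(t)$. □

### 3.3. Documents held by much more expensive links.

Let $\gamma\le1/6$ be a constant to be chosen. The constants $C$ do not depend on $\gamma$, and $K$ denotes any quantity of the form $(\gamma\delta)^{-C}$. Call $\psi$ *admissible* if $0\le\psi\le1$, $\psi$ is constant on $[0,\delta]$, and its Lipschitz constant is at most $2/(\gamma\delta)$. Then $|\sum_j\xi^a_{kj}\psi(p_j)|\le Ke_k$. By Lemma 3.4 with $A=1$, for every level $b$,

$$\sum_j(n_{kj}+g^b_{kj})\psi(p_j)=\langle(P^b_k\vee p_j)\psi(p_j)\rangle+\mathcal O(K\mathcal E(b)\omega(t)).\tag{3.6}$$

**LEMMA 3.5.** *If $\psi$ is admissible and vanishes on $[0,b+\gamma\delta]$, then (3.6) also holds with $g^b$ deleted.*

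PROOF. Let $g_k=\sum_jg^b_{kj}$ and $y_k=|\sum_j(n_{kj}+g^b_{kj})r^b_{kj}-1|$. Apply (3.6) to $x\mapsto\delta/(P^b_k\vee x)$. With $\beta(s)=K\mathcal E(b)\omega(s)$, this gives

$$y_k\le m_k\beta+y'_k,\qquad y'_k\ge0,\qquad\langle y'_k;\,k\notin\mathcal T\rangle\le\beta^2 .$$

Fix $k\notin\mathcal T$. At all times,

$$\dot g_k=1-u_k-\sum_j(n_{kj}+g^b_{kj})r^b_{kj}\le y_k .$$

When $p_k\ge b$, the link is saturated and $r_{kj}=r^b_{kj}\ge1$, so $g_k\le y_k$ and $\dot g_k\le-g_k$. It follows that $h_k=g_k\wedge2m_k\beta$ satisfies, almost everywhere,

$$\dot h_k\le-h_k+3m_k\beta\,1_{\{p_k<b\}}+2y'_k.\tag{3.7}$$

This is immediate where $h_k=g_k$. Elsewhere $\dot h_k\le0$, and either $p_k<b$ or $m_k\beta\le y_k'$.

Let $S=\{j:p_j(t)>b+\gamma\delta\}$. On $S\setminus\mathcal T$ we have $g_j(t)\le h_j(t)+y_j'(t)$. By Lemma 3.3 and (H3),

$$\langle m_j;\ j\in S,\ p_j(s)<b\rangle\le K\alpha^b_{s,t}.$$

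Integrating (3.7), and using $g_j\le1$ on $\mathcal T$, we obtain $\langle g_j(t);\,j\in S\rangle\le K\beta(t)^2$. Since $g^b$ is symmetric, this is also the average over $k$ of $\sum_{j\in S}g^b_{kj}(t)$. The last inequality in (3.1) concludes. □

### 3.4. Proof of Proposition 3.1.

Let $a<1$ and $b=((1+\gamma)a)\wedge1$. If $p_k(t)\ge b$, then $z^a_k(t)=z^b_k(t)$. We therefore consider links with $p_k(t)<b$, and write $p=P^a_k(t)$.

Let $A=(2a)\wedge1$. The differential equations give

$$|\tau^a_{kj}-\tau^{a,A}_{kj}|(t)\le K\int_0^te^{-(t-s)}1_{\{p_k(s)\vee p_j(s)>2a\}}\,ds .$$

Average this over the links $j$ with $p_j(t)\le3a/2$. By Lemma 3.3 at level $b$, those with $p_j(s)>2a$ form a fraction at most $K\alpha^b_{s,t}$ of all links. If $p_k(s)>2a$, Lemma 3.2 at level $b$ gives

$$\tfrac a2\,q_t(3a/2)\le\Gamma_t(P^b_k(s))-\Gamma_t(P^b_k(t))=\mathcal O(\alpha^b_{s,t}).$$

The average is thus $\mathcal O(K\mathcal E(b)\omega)$. Since $A/a\le2$, Lemma 3.4 shows that, for admissible $\psi$ supported in $[0,3a/2]$,

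$$\sum_j(n_{kj}+g^a_{kj})\psi(p_j)=\langle(p\vee p_j)\psi(p_j)\rangle+|\psi|_{BV}\,\mathcal O(\mathcal E(a)\omega)+\mathcal O(K\mathcal E(b)\omega).\tag{3.8}$$

Let $f(x)=1-p/(p\vee x)$. Let $\chi$ equal 1 up to $(1+2\gamma)a$, vanish beyond $(1+3\gamma)a$, and be linear in between. Then

$$|f\chi|_{BV}\le C\gamma,\qquad f\chi\le3\gamma(1-f)\chi .$$

Apply (3.8) to $f\chi$ and Lemma 3.5 to $f(1-\chi)$:

$$p+\sum_jn_{kj}f(p_j)=\Gamma(p)-\sum_jg^a_{kj}(f\chi)(p_j)+\mathcal O\big((\sqrt\gamma\,\mathcal E(a)+K\mathcal E(b))\omega\big).\tag{3.9}$$

By (1.1), the left side is at least $d_k+pu_k$, and it equals $d_k$ if $p_k\ge a$. When $p_k<a$, (3.9) already bounds $z_k^a$ by its error term.

When $p_k\ge a$, saturation gives

$$\sum_jn_{kj}(1-f)(p_j)=p=\langle(p\vee p_j)(1-f)(p_j)\rangle .$$

Splitting $1-f$ in the same way, we find

$$\sum_jg^a_{kj}((1-f)\chi)(p_j)=\mathcal O\big((\mathcal E(a)+K\mathcal E(b))\omega\big).$$

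Since $f\chi\le3\gamma(1-f)\chi$, the sum on the right of (3.9) is absorbed by the error term.

We have shown that $\mathcal E(a)\le C\sqrt\gamma\,\mathcal E(a)+K\mathcal E(b)$. Choose $\gamma$ with $C\sqrt\gamma\le1/2$. After $C\log(1/\delta)$ steps we obtain $\mathcal E(\delta)\le\Xi$. Lemma 3.2 gives (3.2). The second term of $Z_k$ is bounded by Lemma 3.5, with $b=\delta$ and $\psi=1$ on $[2\delta,1]$. □

## 4. Large deviations bounds for the noise.

### 4.1. Statement.

From now on, $L/\epsilon\le D\le\epsilon^{-5}$ and $L^{-5}\le\delta\le1/10$. In the original units, define for integer $x$

$$G(x)=q_0+(1-q_0)\langle1;\,d_k\wedge D\le x\rangle,\qquad f(x)=G(x)-G(x-1),$$

$$J=\sum_{x=0}^Df(x)\log\frac{G(x)}{G(x-1)}\ \ge\ \sum_{x=0}^D\frac{f(x)^2}{G(x)}.$$

For integer $y\ge0$, the Cauchy–Schwarz inequality gives $G(x+y)-G(x)\le\sqrt{JyG(x+y)}$. So the rescaled function $\bar G(x)=G(\lfloor Dx\rfloor)$ satisfies

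$$\bar G(x+y)\le2\bar G(x)+J(Dy+1),\qquad y\ge0.\tag{4.1}$$

The rest of this section is in rescaled units.

**DEFINITION 4.1.** A state is *$\eta$-regular* if, for some set $\mathcal T$ of at most $\eta^2N$ links and some weights $m_k\in\{1,L\}$,

$$\|Z\|\le\eta,\qquad\langle m_k\zeta_k;\,m_k>1\rangle\le\eta .$$

Here $\zeta_k$ is the length of the interval $\{p\in[\delta,1]:|\Gamma(p)-\Gamma(P^\delta_k)|\le2L\eta\}$.

If this holds with unit weights and $q_0\le\eta\le1$, all but $2\eta N$ links have $Z_k\le2\eta$. Hence, for $p\in[\delta,1]$,

$$\bar G(\Gamma(p)-3\eta)-3\eta\le q(p)\le\bar G(\Gamma(p)+2\eta)+2\eta.\tag{4.2}$$

In any state, at most $yN$ links have $q(P^\delta_k)\le y$. Therefore

$$\langle1\wedge(x/q(P^\delta_k))\rangle\le x\log(e/x),\qquad0<x\le1.\tag{4.3}$$

Put $t_i=iL^2$ and $w=t_4$. Run the stationary process on $[0,w]$, take the smallest set $\mathcal T$ allowed in Section 3.1, and let $\Omega=\{|\mathcal T|\le\epsilon^3N\}$.

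**THEOREM 4.2.** (i) *W.h.p. on $\Omega$, the state at time $w$ is $\eta$-regular with unit weights, for $\eta=\Xi\,(\sqrt{L/D}+q_0)$.*

(ii) *Fix $\delta$ and $K_1\ge1$, and let $D=\lceil K_1L/\epsilon\rceil$. W.h.p. on $\Omega\cap\{J(t_3)\le\epsilon L^3\}$, the state at time $w$ is $q_0$-regular.*

We apply Proposition 3.1 three times, with increasing precision. The letter $\ell$ denotes any deterministic factor bounded by $\epsilon^{-o(1)}$, such as $\Xi$ or a power of $L$.

### 4.2. Martingale bounds and a first estimate.

Define martingales by $dn_{kj}=(\lambda-n_{kj}r_{kj})dt+dM_{kj}$. For a set $B$ of links, let

$$M(k,B;s,t)=\sum_{j\in B\setminus\{k\}}(M_{kj}(t)-M_{kj}(s)),\qquad V(k,B;s,t)=\int_s^t\sum_{j\in B\setminus\{k\}}(\lambda+n_{kj}r_{kj}).$$

The jumps of $M$ have size $1/D$, its predictable variation is $V/D$, and $V\le2(t-s)$. For $k\notin\mathcal T$ we also have the trivial bound $|M|\le1+t-s$.

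Fix a starting time $s$ and $0<y\le v$. A family of sets *marks* link $k$ if, for one of its sets $B$ and some $t\in[s,w]$, both $|M(k,B;s,t)|\ge y$ and $V(k,B;s,t)\le v$.

**LEMMA 4.3.** *Consider a set $I$ of links and at most $e^{\sigma N}$ families, each with at most $Q$ sets, all determined at time $s$. Put $h=Dy^2/(12v)$. W.h.p., each family marks at most*

$$6Qe^{-h}|I|+\sigma N/h+No_N(1)$$

*links of $I$.*

PROOF. Choose a family, $S$ links of $I$, and a set and a sign for each of these links. Stop each signed martingale when it reaches $y$ or when its $V$ exceeds $v$. A route has two ends, so the sum of the stopped martingales has jumps at most $2/D$ and predictable variation at most $2Sv/D$.

A martingale with jumps bounded by $b$ and predictable variation bounded by $v'$ reaches $x$ with probability at most $\exp(-x^2/(2v'+2bx/3))$ [Freedman (1975); Shorack and Wellner (1986), Appendix B]. So the sum reaches $Sy$ with probability at most $e^{-2hS}$. There are at most $e^{\sigma N}(2eQ|I|/S)^S$ choices. For $S=\lceil6Qe^{-h}|I|+(\sigma N+\sqrt N)/h\rceil$, the union bound is at most $e^{-\sqrt N}$. □

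We now express $e_k$ through these martingales. Start the construction of Section 3.1 at a time $t_*$. For $k\notin\mathcal T$,

$$\xi^a_{kj}(t)=n_{kj}(t_*)e^{-\int_{t_*}^tr^a_{kj}}+\Big(\lambda1_{\{j\ne k\}}-\frac1N\Big)\tau^a_{kj}(t)+\int_{t_*}^te^{-\int_s^tr^a_{kj}}\,dM_{kj}(s).$$

The last integral is pathwise, and its integrand is not predictable.

To handle it, take an auxiliary Poisson process of unit intensity on $[t_*,t]\times[0,1/\delta]$ and an independent uniform $b\in[\delta,1]$. Denote expectation over these by $\mathbf E$. List the points $(s_i,x_i)$ backward in time, with $s_0=t$, and stop at the first index $\nu$ with $x_\nu<1$. If the points run out first, end the list with $s_\nu=t_*$. Then $\nu$ is dominated by a geometric variable of mean $1/\delta$, and $\mathbf E(t-s_\nu)\le1$. Put

$$H_0=\{j:p_j(t)>b\},\qquad H_i=\{j:p_j(s_i)>1/x_i\}\quad(1\le i<\nu).$$

The factor $\exp(-\int_s^tr^a_{kj})$ is the probability that no point after time $s$ lies under the graph of $r^a_{kj}$. Given $k$ and $a$, point $i<\nu$ lies above that graph either for all $j$ or, almost surely, exactly for $j\in H_i$. Consequently

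$$e_k(t)\le2e^{-(t-t_*)}+3\epsilon+2\,\mathbf E\sum_{i=1}^\nu\max_B|M(k,B;s_i,s_{i-1})|.\tag{4.4}$$

Here $B$ ranges over the intersections of subfamilies of $H_0,\dots,H_{\nu-1}$, including the set of all links. By the trivial bound, the event $\nu>L^7$ contributes at most $\epsilon$. We discard it from now on.

*First application of Proposition 3.1.* Take $t_*=0$. Apply Lemma 4.3, with $v=2w$, to the families of intersections of $\lfloor L^7\rfloor$ arbitrary sets. For each dyadic $y\in[\epsilon^{1/3},2w]$, each family marks at most $\ell\epsilon y^{-2}N$ links. Summing over $y$, the largest $|M|$ over any one family is $\mathcal O(\ell\epsilon^{1/3})$.

By (4.4) and (3.1), (H2) holds with $\eta=\ell\epsilon^{1/3}$. So does (H1), because

$$d_k(t)-d_k(s)-\int_s^tu_k=M(k,\{1,\dots,N\};s,t)-\epsilon(t-s).\tag{4.5}$$

Now use (3.2) between times $t_1$ and $t\ge t_1$. Outside a fraction $\ell\epsilon^{1/3}$ of the links, convexity of $\Gamma$ bounds $|P^\delta_j(t)-P_j^\delta(t_1)|$ by $\ell\epsilon^{1/3}/q(P^\delta_j)$, evaluated at whichever of the two times has the lower price. By (4.3), w.h.p. on $\Omega$,

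$$\langle|P^\delta_j(t)-P^\delta_j(t_1)|\rangle\le\ell\epsilon^{1/3},\qquad t_1\le t\le w.\tag{4.6}$$

### 4.3. Proof of Theorem 4.2(i).

By (4.6), the sets $H_i$ are close to sets known at time $t_1$. Order the links by their price at that time. Choose a chain $\mathcal U$ of at most $2/\epsilon$ upper segments of this order, including the full set, which approximates every upper segment within $\epsilon N$ links. For $t_*\in\{t_2,t_3\}$, let

$$Y_k=\max_{U\in\mathcal U}\ \sup\{|M(k,U;s,t)|:\ t_*\le s\le t\le(s+1)\wedge w\}.$$

Small sets have small variance. Precisely, suppose that $k\notin\mathcal T$, $|B|\le\beta N$ and $\sup_t|M(k,B;t_1,t)|\le x$. All rates at $k$ are at least 1, so $\sum_{j\in B}n_{kj}\le e^{-L^2}+2\beta+2x$ after time $t_2$. The integrated departure rate is at most this initial content, plus the integrated arrival rate, plus $|M|$. Hence

$$V(k,B;s,t)\le C(1+t-s)(\beta+x+e^{-L^2}),\qquad t_2\le s\le t\le w.\tag{4.7}$$

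**LEMMA 4.4.** *Let $1\le x\le L$, and let $I$ be determined at time $t_*$. W.h.p., at most $CL^4e^{-x^2/24}|I|+\epsilon^3N$ links of $I\setminus\mathcal T$ have $Y_k\ge6x/\sqrt D$.*

PROOF. Write each $U\in\mathcal U$ as the disjoint union of one of $CL^2$ coarse segments and a remainder of at most $N/L^2$ links. Cut $[t_*,w]$ into intervals of length at most 1. On each, apply Lemma 4.3 to the coarse segments, with $y=x/\sqrt D$ and $v=2$.

For the remainders, first apply the lemma from time $t_1$, with $y=L^{-2}$ and $v=2w$. By (4.7), the unmarked links outside $\mathcal T$ have $V\le CL^{-2}$ on each interval. Apply the lemma again on each interval, with $y=D^{-1/2}$ and $v=CL^{-2}$. In both applications $h\ge cL^2$, so at most $\epsilon^3N$ links are marked in all. The remaining links have $Y_k<3(x+1)/\sqrt D$. □

**LEMMA 4.5.** *W.h.p. on $\Omega$, for all $t\in[t_*,w]$,*

$$e_k(t)\le2e^{-(t-t_*)}+4Y_k/\delta+\mathcal O(\ell\epsilon^{8/15}).$$

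PROOF. In (4.4), let $U_i\in\mathcal U$ be closest to $H_i$. Let $\beta\in[\epsilon^{1/3},1]$ be the least dyadic number with $|\bigcup_i(H_i\triangle U_i)|\le\beta N$. The fraction of links crossing $b$ between two times, integrated over $b\in[\delta,1]$, is the mean absolute change of $P^\delta$. So (4.6) gives

$$\mathbf E\beta\le\ell\epsilon^{1/3}.\tag{4.8}$$

To an intersection $B$ of some $H_i$, associate the intersection $B^*\in\mathcal U$ of the corresponding $U_i$. The sets $B^*$ contribute at most $2Y_k\mathbf E(\nu+t-s_\nu)\le4Y_k/\delta$ to (4.4). It remains to treat the family of all differences $B\setminus B^*$ and $B^*\setminus B$. Let $X_k$ be the largest $|M(k,\cdot\,;s,s')|$ over this family and over $t_2\le s\le s'\le w$.

For a given $\beta$, there are at most $e^{\ell\beta N}$ possible such families, and their list is determined at time $t_1$. Each has at most $2^{L^7+1}$ sets, of cardinality at most $\beta N$. For each $y=2^i\epsilon^{1/5}\beta\le2w$ with $i\ge0$, use Lemma 4.3 twice:

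- from time $t_1$, with threshold $\sqrt y$ and $v=2w$;
- from time $t_2$, with threshold $y$ and $v=Cw(\beta+\sqrt y)$, as (4.7) permits.

In both cases $h$ exceeds a positive power of $1/\epsilon$, so $Qe^{-h}$ is negligible. Thus, for all these families at once,

$$\langle1;\ X_k\ge2y,\ k\notin\mathcal T\rangle\le\ell\epsilon\beta(\beta+\sqrt y)/y^2 .$$

Summing over $y$ and using $\beta\ge\epsilon^{1/3}$, we get

$$\langle(X_k-2\epsilon^{1/5}\beta)^+;\,k\notin\mathcal T\rangle\le\ell\epsilon^{11/15}\beta .$$

By Jensen's inequality and (4.8), $\|\mathbf EX\|\le\ell\epsilon^{8/15}$. The factor $\nu\le L^7$ is absorbed in $\ell$. □

Lemma 4.4 with $x=C\sqrt L$, together with $Y_k\le2$ outside $\mathcal T$, gives $\|Y\|\le C\sqrt{L/D}+\epsilon$. By (4.5) and Lemma 4.5, Proposition 3.1 applies from $t_*=t_2$ with $\eta=C\delta^{-1}(\sqrt{L/D}+q_0)$. This proves (i), at time $w$ and indeed at all times in $[t_3,w]$. □

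### 4.4. Proof of Theorem 4.2(ii).

Constants may now depend on $\delta$ and $K_1$. Take $t_*=t_3$. Set $m_k=L$ if $k\notin\mathcal T$ and $Y_k\ge6L^{1/4}/\sqrt D$, and $m_k=1$ otherwise. With these weights, Lemma 4.4 with $x=L$ gives $\|Y\|\le C\sqrt\epsilon L^{-1/4}$. Increasing the weights only decreases sizes. So (H1) and (H2) hold from time $t_3$, with $\eta=C\sqrt\epsilon L^{-1/4}=o(q_0)$.

It remains to check (H3) and the condition on $\zeta$. At time $t_3$, consider the intervals

$$I_k=\{p\in[\delta,1]:|\Gamma(p)-\Gamma(P^\delta_k)|\le L^9\sqrt\epsilon\}.$$

By Section 4.3, the left side of (3.2), between $t_3$ and any $t\in[t_3,w]$, is at most $CL^2\sqrt\epsilon$ with unit weights. So for each such $t$, outside a fraction $C\sqrt\epsilon L^{-4}$ of the links, $I_k$ contains $P_k^\delta(t)$ and the whole interval defining $\zeta_k(t)$.

By convexity, $|I_k|\le2L^9\sqrt\epsilon/q(\min I_k)$. The state at time $t_3$ is $C\sqrt\epsilon$-regular with unit weights, and $JD\le CL^4$. So (4.1) and (4.2) give

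$$q(P^\delta_k)\le2q(\min I_k)+CL^{13}\sqrt\epsilon .$$

Hence $|I_k|\le1\wedge(CL^{13}\sqrt\epsilon/q(P^\delta_k))$, and $\langle|I_k|\rangle\le CL^{14}\sqrt\epsilon$ by (4.3).

The sets $\{k:|I_k|\ge2^{-i}\}$, for $2^{-i}\ge\epsilon$, are determined at time $t_3$. Applying Lemma 4.4 to them with $x=L^{1/4}$, we obtain

$$\langle|I_k|;\,m_k>1\rangle\le CL^{18}e^{-\sqrt L/24}\sqrt\epsilon+C\epsilon .$$

Both the left side of (H3) and $\langle m_k\zeta_k(w);\,m_k>1\rangle$ are therefore at most $\sqrt\epsilon/L$. Proposition 3.1 concludes. □

## 5. The Lyapunov function.

We return to the original units. For $0\le x<D$, the drift of $G(x)$ is

$$-\rho f(x)+f(x+1)-\iota(x+1),\tag{5.1}$$

where $\iota(x)=(1-q_0)\langle u_k;\,d_k=x\rangle$, with $(1-q_0)\langle1;\,d_k>D\rangle$ added when $x=D$. The total jump rate is at most $N$, and the jumps of $G$ are $O(1/N)$. So the generator acts on functions of $G$ with Lipschitz gradient by the chain rule, up to $o_N(1)$.

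**LEMMA 5.1.** $\mathbb EJ\le(\epsilon+\mathbb P[d_1\ge D])\log(1/q_0)+o_N(1)$.

PROOF. Let $\Phi'(y)=\log(y/q_0)$. By (5.1) and summation by parts, the drift of $\sum_{0\le x<D}\Phi(G(x))$ is at most $-J+(\epsilon+f(D))\log(1/q_0)+o_N(1)$. Its stationary mean is zero. □

Inverting (2.1) suggests assigning to degree $x$ the price

$$\phi(x)=D-\sum_{y=x}^{D-1}\frac1{G(y)}\quad(0\le x\le D),\qquad\phi(D+1)=D+1 .$$

Put $\theta=5\delta D$ and

$$W=\sum_{x=0}^{D-1}\big[(x+1-\theta)^+-G(x)(\phi(x+1)-\theta)^+\big].$$

This is a discrete form of half the mean square of $(p_k\vee p_j-\theta)^+$ over the routes. It is insensitive to unused capacity at links with $\phi(d_k)\le\theta$. The remaining unused capacity is

$$\mathcal I=\langle u_k;\ d_k\le D,\ \phi(d_k)>\theta\rangle .$$

**LEMMA 5.2.** *In an $\eta$-regular state with $q_0\le\eta\le1$, we have $\mathcal I\le C\eta^2/\delta^2$.*

PROOF. Work in rescaled units, where $\phi(x)=1-\int_x^1dy/\bar G(y)$. The links of $\mathcal T$ contribute at most $\eta^2$. A link with $u_k>0$ has $p_k=0$, so

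$$\delta u_k\le\Gamma(\delta)-d_k+z_k^\delta\le2\delta q(2\delta)+Z_k.\tag{5.2}$$

Suppose first that $q(2\delta)<4\eta/\delta$. Then the unsaturated links form a fraction at most $4\eta/\delta$. Each of them has $\zeta_k\ge\delta$ and

$$\delta u_k\le8\eta+\eta m_k+(Z_k-\eta m_k)^+ .$$

Averaging gives the bound.

Suppose now that $q(2\delta)\ge4\eta/\delta$. Let $\varrho(p)$ be the fraction of links with $m_k>1$ and $|\Gamma(P^\delta_k)-\Gamma(p)|\le2L\eta$, so that $\int_\delta^1\varrho\le\eta$. A link with $p_k>p\ge\delta$ and $d_k\le\Gamma(p)-2\eta$ either has $Z_k\ge2\eta m_k$ or is counted in $\varrho(p)$. Thus

$$\bar G(\Gamma(p)-2\eta)\le q(p)+3\eta+\varrho(p).$$

Since $\Gamma(4\delta)-2\eta\ge\Gamma(3\delta)$, a change of variable yields

$$\int_{\Gamma(3\delta)}^1\frac{dy}{\bar G(y)}\ge\int_{4\delta}^1\frac{q(p)\,dp}{q(p)+3\eta+\varrho(p)}\ge1-5\delta .$$

So the links counted in $\mathcal I$ have $d_k>\Gamma(3\delta)$. For them, (5.2) gives $\delta u_k\le Z_k-\Delta$, where $\Delta=\Gamma(3\delta)-\Gamma(\delta)\ge4\eta$. If $\Delta<\eta m_k$, then $m_k>1$ and $\zeta_k\ge\delta$. In all cases,

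$$\delta u_k\le(Z_k-\eta m_k)^++\delta^{-1}\eta\,m_k\zeta_k1_{\{m_k>1\}},$$

and averaging concludes. □

Let $x_0$ be the least $x\ge0$ with $\phi(x+1)>\theta$.

**LEMMA 5.3.** *There is a function $\mathcal D$ of the state such that, for nondecreasing $\varphi$ with Lipschitz derivative, the generator applied to $\varphi(W)$ is at most $\varphi'(W)\mathcal D+o_N(1)$. With $\mathcal R=2D(\mathcal I+\langle1;\,d_k>D\rangle)$, it satisfies*

$$\mathcal D\le2L-\epsilon(x_0-\theta)+\mathcal R,\tag{5.3}$$

$$\mathcal D\le\frac{1+L^{-1/5}}2\log D+\frac{C\sqrt{JL^{1/5}}}{q_0}-\epsilon\big[(1-q_0)\langle d_k\wedge D\rangle-\theta-DJ\big]+\mathcal R.\tag{5.4}$$

*Moreover $W\le D(3x_0+1)$.*

PROOF. Freeze $x_0$ at its current value, and replace $(\phi(x+1)-\theta)^+$ in $W$ by $(\phi(x+1)-\theta)1_{\{x\ge x_0\}}$. This gives a smooth function of $G$ which dominates $W$ and equals it at the current state. We may therefore use it to bound the generator. Its derivative in $G(x)$ is $-\pi(x)$, where $\pi(x)=0$ for $x<x_0$ and otherwise

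$$\pi(x)=\phi(x+1)-\theta+\frac{A(x)}{G(x)^2},\qquad A(x)=\sum_{x_0\le y<x}G(y).$$

Use this formula also at $x=D$. We have

$$\sum_{x_0<x\le D}\frac1{G(x)}=D+1-\phi(x_0+1)\le D,\tag{5.5}$$

so $0\le\pi\le2D$. By (5.1) and summation by parts, we can take

$$\mathcal D=\sum_{x=x_0}^Df(x)(\pi(x)-\pi(x-1))-\epsilon\sum_{x=x_0}^Df(x)\pi(x)+\mathcal R .$$

*The first sum.* Abbreviate $G=G(x)$, $G_-=G(x-1)$ and $A_-=A(x-1)$. The term at $x_0$ is at most $f/G$. For $x>x_0$, the term equals

$$\Big(1-\frac{G_-^2}{G^2}\Big)\Big(1-\frac{fA_-}{G_-^2}\Big)\le\min\Big\{\frac{2f}G,\ \frac{A(x)-A_-}{2A_-}\Big\},$$

where we used $1-y\le1/(4y)$. The first alternative bounds the sum by $2\log(1/q_0)\le2L$.

For (5.4), use the second alternative where $A_-\ge L^{1/5}$. These terms total at most $\frac12(1+L^{-1/5})\log D$, because $A\le D$ and its increments are at most 1. Over the other indices $\sum G\le L^{1/5}+2$, so

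$$\sum\frac fG\le\Big(J\sum\frac1G\Big)^{1/2}\le\frac{\sqrt{J(L^{1/5}+2)}}{q_0}.$$

*The second sum.* Let

$$\Psi=\sum_{x_0<x<D}\Big(\frac1{G(x)}-1\Big)=x_0+1-\phi(x_0+1)\le x_0 .$$

Summation by parts and $\phi(x_0+1)-\theta\le1/G(x_0)$ give

$$\sum_{x\ge x_0}f(x)(\phi(x+1)-\theta)\ge\Psi+(1-G(x_0))(\phi(x_0+1)-\theta)\ge x_0-\theta .$$

This proves (5.3). Next, $f/G^2=1/G_--1/G-f^2/(G^2G_-)$. With (5.5), this gives

$$\sum_{x}\frac{f(x)A(x)}{G(x)^2}=\sum_{y=x_0}^{D-1}G(y)\sum_{x>y}\frac{f(x)}{G(x)^2}\ge\sum_{y=x_0}^{D-1}(1-G(y))-DJ .$$

Since $\sum_{y=0}^{D-1}(1-G(y))=(1-q_0)\langle d_k\wedge D\rangle$, (5.4) follows.

Finally, the term of $W$ with index $x$ is at most $D$ if $x<x_0$, and at most $(1-G(x))D+\Psi$ otherwise. Hence $W\le D(x_0+1+2\Psi)$. □

## 6. The tail of the stationary distribution.

Theorem 4.2 is useful only when $\Omega$ is likely. Let $\Theta(x)=\mathbb E(d_1-x)^+$.

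A link belongs to $\mathcal T$ because of the initial state, or because of an arrival at a link $j$ with $d_j\ge D$. Each such arrival adds at most $d_j+2$ links. By stationarity, symmetry and Markov's inequality,

$$\mathbb P[1\in\mathcal T]+\mathbb P[\Omega^c]\le\epsilon^{-C}\,\Theta(D-1).\tag{6.1}$$

**PROPOSITION 6.1.** *For every $B>0$ there is $K_1\ge1$ such that $D=\lceil K_1L/\epsilon\rceil$ satisfies $\limsup_N\Theta(D-1)\le\epsilon^B$ for small $\epsilon$.*

PROOF. *Step 1: a crude bound.* For fixed $N$, $\Theta$ decays exponentially. Indeed, a route holding at least $1-\epsilon/2$ times the largest route population has departure rate at least $(1-\epsilon/2)/(N-1)>\lambda$. So for small $\beta$, $\sum e^{\beta n_{kj}}$ satisfies a geometric drift condition. This also proves ergodicity.

Fix $x>0$ and give each document a Poisson clock of rate $1/x$. At a ring, a document of rate $r$ is renewed with probability $(1-xr)^+$, and otherwise leaves. It also leaves at the additional rate $(r-1/x)^+$. This does not change the dynamics.

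The number of documents on link 1 that were never renewed is dominated by a Poisson variable $X$ of mean $\rho x$. By Little's formula and (1.1), the mean number of the others is at most

$$\mathbb E\sum_jn_{1j}\Big(1-\frac x{d_1\vee d_j}\Big)^+\le2\Theta(x).$$

With $x'=(1-\epsilon/2)x$, a Chernoff bound now gives

$$\Theta(x')\le\mathbb E(X-x')^++2\Theta(x)\le4\epsilon^{-1}e^{-\epsilon^2x'/16}+2\Theta(x).$$

Iterating up to infinity, we obtain $\Theta(\epsilon^{-4})\le e^{-1/\epsilon}$ for every $N$.

*Step 2: the median.* Take $\delta=10^{-4}$ and $K_0L/\epsilon\le D\le\epsilon^{-5}$. Let $\mathcal M$ be the event that at least half of the links have degree at least $D/2$. On $\mathcal M$ we have $G\le0.6$ below $D/2$, so $W\ge D^2/25$. On the other hand, $W\ge D^2/50$ implies $x_0-\theta\ge D/250$.

By Theorem 4.2(i) and Lemma 5.2, $\mathcal R\le CL+o(\epsilon D)$ outside an event of probability $\mathbb P[\Omega^c]+o_N(1)$. If $K_0$ is a large absolute constant, (5.3) gives $\mathcal D\le-1$ outside this event whenever $W\ge D^2/50$. In every state, $\mathcal D\le CD$ and $W\le D^2$. Apply Lemma 5.3 to $\varphi(W)=((W-D^2/50)^+)^2$ and take stationary means. By (6.1),

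$$\mathbb P[\mathcal M]\le\epsilon^{-C}\Theta(D-1)+o_N(1).$$

*Step 3: links of degree close to $D$ are saturated.* Observe link 1 during the interval $[0,D/10]$ of original time. Suppose that $\mathcal M$ fails at time 0 and that $1\notin\mathcal T$. All its documents then have rate at least $1/D$. Call one of them *light* if it arrives during this interval and its other link had degree below $D/2$ at time 0.

At the end of the interval, the number of nonlight documents is dominated by the sum of a binomial and a Poisson variable, with total mean at most

$$\big(e^{-1/10}+\tfrac12(1-e^{-1/10})\big)D<0.953D .$$

So, except with probability $e^{-cD}$, there are at most $0.96D$ of them, and the other link of every light document has degree at most $0.7D$.

Suppose in addition that $u_1>0$ and $d_1\ge0.995D$ at that time. Then $p_1=0$, and at least $0.035D$ light documents have rate at least $1/(0.7D)$. Link 1 would carry at least $0.995+0.035\cdot\frac37>1$, which is impossible. Therefore

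$$\mathbb P[u_1>0,\ d_1\ge0.995D]\le e^{-cD}+\epsilon^{-C}\Theta(D-1)+o_N(1).\tag{6.2}$$

*Step 4: iteration.* Balancing the crossings of each level gives

$$\mathbb P[d_1=x+1]=\rho\,\mathbb P[d_1=x]+\mathbb E[u_1;\,d_1=x+1].$$

Put $\kappa=1/400$. For $x\ge(1-\kappa)D$, it follows that $\mathbb P[d_1=x]$ is at most $\rho^{\kappa D-1}$ plus the probability in (6.2). Also $\mathbb E[d_1;\,d_1>D]\le D\,\Theta(D-1)$. With $\bar\Theta=\limsup_N\Theta$, we get

$$\bar\Theta((1-\kappa)D)\le\epsilon^{-C}\big(e^{-c\epsilon D}+\bar\Theta(D-1)\big).$$

Let $D_0=\lceil K_1L/\epsilon\rceil$ with $K_1\ge K_0$, and $D_{i+1}=\lceil(1+\kappa/2)D_i\rceil$. Then $D_i-1\ge(1-\kappa)D_{i+1}$, and $D_i-1$ exceeds $\epsilon^{-4}$ after at most $CL$ steps. By Step 1,

$$\bar\Theta(D_0-1)\le\sum_{i\ge1}\epsilon^{-Ci}\epsilon^{cK_1(1+i\kappa/2)}+e^{CL^2-1/\epsilon}.$$

This is at most $\epsilon^B$ when $K_1$ is large. □

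## 7. Proof of Theorem 1.1.

By Proposition 6.1 and (6.1), we can fix $K_1$ so that, for $D=\lceil K_1L/\epsilon\rceil$ and large $N$, both $\Theta(D-1)$ and $\mathbb P[\Omega^c]$ are at most $\epsilon^3$. Lemma 5.1 then gives

$$\mathbb EJ\le(\tfrac12+o(1))\,\epsilon L,\qquad\mathbb P[J>\epsilon L^3]\le L^{-2}.\tag{7.1}$$

### 7.1. The upper bound.

Fix $\delta$. By Theorem 4.2, the stationary state is $q_0$-regular with probability $1-o(1)$. It is $C_\delta\sqrt\epsilon$-regular with probability at least $1-2\epsilon^3$. Lemma 5.2 therefore gives $\mathbb E\mathcal I=o(\epsilon)$, and so $\mathbb E\mathcal R=o(L)$.

By (7.1),

$$q_0^{-1}\,\mathbb E\sqrt{JL^{1/5}}\le L^{4/5},\qquad\epsilon D\,\mathbb EJ=o(1).$$

Stationarity gives $\mathbb E\mathcal D\ge-o_N(1)$. Hence (5.4) yields

$$\epsilon\,\mathbb Ed_1\le\big(\tfrac12+5\delta K_1+o(1)\big)L .$$

Since $\delta$ is arbitrary,

$$\epsilon\,\mathbb Ed_1\le(\tfrac12+o(1))L.\tag{7.2}$$

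### 7.2. The lower bound.

Take $\delta=L^{-5}$, so that $\Xi=\epsilon^{-o(1)}$. With probability $1-o(1)$, we have $J\le\epsilon L^3$ and the state is $\eta$-regular with unit weights, where $\sqrt\epsilon\le\eta\le\epsilon^{1/2-o(1)}$. Work on this event, in rescaled units. All but $2\eta N$ links satisfy

$$d_k\ge\Gamma(2\delta)-2\delta q(2\delta)-2\eta\ge\langle p_j\rangle-2\delta-2\eta.\tag{7.3}$$

Let $x_1=\Gamma(2\delta)+2\eta$. By (7.3) and (4.1),

$$\bar G(x_1)\le6\eta+CL^4(\delta q(2\delta)+\eta).$$

By (4.2), $q(2\delta)\le\bar G(x_1)+2\eta$. Since $L^4\delta\to0$, we conclude that $\bar G(x_1)\le CL^4\eta$.

Let $x_2$ be the first point of $D^{-1}\mathbb Z\cap[x_1,\infty)$ where $\bar G\ge L\eta$. By (4.1), $\bar G(x_2)\le CL^4\eta$. Let $x_3\le1$ be the first point where $\bar G\ge1/L$. Then

$$\log\frac{\bar G(x_3)}{\bar G(x_2)}\ge(\tfrac12-o(1))L .$$

When $x=\Gamma(p)+2\eta$ lies in $[x_2,x_3)$, (4.2) gives $q(p)\le(1+2/L)\bar G(x)\le2/L$. Therefore

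$$\langle p_j\rangle=\int_0^1(1-q(p))\,dp\ge(1-o(1))\int_{x_2}^{x_3}\frac{dx}{\bar G(x)}.$$

Since $\log(G(x)/G(x-1))\le f(x)/G(x-1)$, the Cauchy–Schwarz inequality gives

$$\log^2\frac{\bar G(x_3)}{\bar G(x_2)}\le JD\int_{x_2}^{x_3}\frac{dx}{\bar G(x)}.$$

Return to the original units, and put $R=2\epsilon d_1/L$ and $X=\epsilon L/(2J)$. The last three displays, (7.3) and symmetry show that

$$R\ge(1-o(1))X-o(1)$$

on an event $\mathcal A$ of probability $1-o(1)$. By (7.1) and (7.2), both $\mathbb E[1/X]$ and $\mathbb ER$ are at most $1+o(1)$. Hence

$$\mathbb E[X+1/X-2;\ \mathcal A]\le o(1).$$

The integrand is nonnegative and is bounded away from 0 outside any neighborhood of $X=1$. So $X\to1$ in probability, and $\mathbb E(1-R)^+=o(1)$. Together with $\mathbb ER\le1+o(1)$, this gives $\mathbb E|R-1|=o(1)$, which is the theorem. □

## REFERENCES

BERTSEKAS, D. and GALLAGER, R. (1992). *Data Networks*, 2nd ed. Prentice Hall, Englewood Cliffs.

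BONALD, T., MASSOULIÉ, L., PROUTIÈRE, A. and VIRTAMO, J. (2006). A queueing analysis of max-min fairness, proportional fairness and balanced fairness. *Queueing Syst.* **53** 65–84.

BONALD, T. and PROUTIÈRE, A. (2004). On performance bounds for balanced fairness. *Perform. Eval.* **55** 25–50.

BRAMSON, M. (2010). Network stability under max–min fair bandwidth sharing. *Ann. Appl. Probab.* **20** 1126–1176.

DELCOIGNE, F. and DE LA FORTELLE, A. (2004). Large deviations problems for star networks: The min policy. *Ann. Appl. Probab.* **14** 1006–1028.

ERYILMAZ, A. and SRIKANT, R. (2012). Asymptotically tight steady-state queue length bounds implied by drift conditions. *Queueing Syst.* **72** 311–359.

FAYOLLE, G., DE LA FORTELLE, A., LASGOUTTES, J.-M., MASSOULIÉ, L. and ROBERTS, J. (2001). Best-effort networks: Modeling and performance analysis via large networks asymptotics. In *Proc. IEEE INFOCOM 2001*. arXiv:1207.3650.

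FAYOLLE, G. and LASGOUTTES, J.-M. (2000). A nonlinear integral operator encountered in the bandwidth sharing of a star-shaped network. In *Mathematics and Computer Science*. Birkhäuser, Basel. arXiv:1207.3642.

FREEDMAN, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* **3** 100–118.

KANG, W. N., KELLY, F. P., LEE, N. H. and WILLIAMS, R. J. (2009). State space collapse and diffusion approximation for a network operating under a fair bandwidth sharing policy. *Ann. Appl. Probab.* **19** 1719–1780.

KELLY, F. P. and WILLIAMS, R. J. (2004). Fluid model for a network operating under a fair bandwidth-sharing policy. *Ann. Appl. Probab.* **14** 1055–1083.

MASSOULIÉ, L. and ROBERTS, J. W. (2000). Bandwidth sharing and admission control for elastic traffic. *Telecommunication Systems* **15** 185–201.

SHAH, D., TSITSIKLIS, J. N. and ZHONG, Y. (2014). Qualitative properties of $\alpha$-fair policies in bandwidth-sharing networks. *Ann. Appl. Probab.* **24** 76–113.

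SHORACK, G. R. and WELLNER, J. A. (1986). *Empirical Processes with Applications to Statistics*. Wiley, New York.
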